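\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}_1}

\begin{document}

\title[Circular vortex pairs for gSQG]
{A short proof of the existence and stability of travelling circular pairs for the generalized surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Qin, Zhan and Zou showed that the generalized surface quasi-geostrophic equation has a travelling vortex pair supported on a disk, that this pair is the unique maximizer of a penalized energy, and that it is orbitally stable. We give a short and self-contained proof of these three results for all $0<s<1$. The pair is obtained by integrating the first eigenfunction of a compact linear operator. Symmetry and uniqueness of maximizers follow from the positivity of the kernel of that operator, and compactness of maximizing sequences follows by averaging the energy inequality over balls.
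\end{abstract}

\maketitle

\section{Introduction}

The generalized surface quasi-geostrophic (gSQG) equation with parameter $0<s<1$ is
\begin{equation}\label{gsqg}
\partial_t\theta+\mathbf{u}\cdot\nabla\theta=0,\qquad \mathbf{u}=\nabla^\perp(-\Delta)^{-s}\theta\qquad\text{in }\R^2\times(0,T).
\end{equation}
Here $\nabla^\perp=(\partial_2,-\partial_1)$, and $(-\Delta)^{-s}$ acts in $\R^N$ by convolution with
\[
\frac{c_{N,s}}{|z|^{N-2s}},\qquad c_{N,s}=\frac{\Gamma(\frac N2-s)}{4^s\pi^{N/2}\Gamma(s)}.
\]
It is the SQG equation when $s=1/2$, and the endpoint $s=1$ is the Euler equation. A function $\theta(x,t)=\omega(x-Wt\e)$, where $\e=(1,0)$, solves \eqref{gsqg} exactly when
\begin{equation}\label{steady}
\nabla^\perp(\Psi-Wx_2)\cdot\nabla\omega=0,\qquad \Psi=(-\Delta)^{-s}\omega .
\end{equation}

For $s=1$, the classical solution of \eqref{steady} is the Chaplygin--Lamb dipole, which is supported on a disk and is given by Bessel functions \cite{MvH}. For $s=1/2$, dipoles of this kind were computed by Muraki and Snyder \cite{MS}, and through a matrix eigenvalue problem by Johnson and Crowe \cite{JC}. Other travelling solutions of \eqref{gsqg} are constructed in \cite{GS,Ao}. Cao, Qin, Zhan and Zou \cite{CQZZ} proved that a circular pair exists for every $0<s<1$, characterized it variationally and established its stability. Our aim is to give a simple proof of their three theorems.

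Let $\D$ be the open unit disk and $\Pi=\{x\in\R^2\mid x_2>0\}$.

\begin{theorem}\label{thmE}
Let $0<s<1$. There are constants $W,\lambda_s>0$ and a function $\omega_L$, Lipschitz on $\R^2$ and $C^\infty$ off $\partial\D$, such that $\omega_L$ is odd in $x_2$, $\operatorname{supp}\omega_L=\overline{\D}$, and $\omega_L(x-Wt\e)$ solves \eqref{gsqg}. The stream function $\Psi_L=(-\Delta)^{-s}\omega_L$ is of class $C^1$, and
\begin{equation}\label{profile}
\omega_L=\lambda_s(\Psi_L-Wx_2)_+\quad\text{in }\Pi .
\end{equation}
\end{theorem}

We identify functions that are odd in $x_2$ with their restrictions to $\Pi$, and take their norms over $\Pi$. With $\bar y=(y_1,-y_2)$, put
\[
G_\Pi(x,y)=\frac{c_{2,s}}{|x-y|^{2-2s}}-\frac{c_{2,s}}{|x-\bar y|^{2-2s}},\qquad
\cG_s\omega(x)=\int_\Pi G_\Pi(x,y)\omega(y)\,dy .
\]
The kinetic energy, the impulse and the penalized energy are
\[
E(\omega)=\frac12\int_\Pi\omega\,\cG_s\omega\,dx,\qquad I(\omega)=\int_\Pi x_2\omega\,dx,\qquad
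\cE_\lambda(\omega)=E(\omega)-\frac1{2\lambda}\|\omega\|_2^2 .
\]
Following \cite{CQZZ}, let $p_s=\infty$ for $s\le1/2$ and $p_s=2$ for $s>1/2$. Given $\mu,\nu,\lambda>0$, let $\Sigma^s_{\mu,\nu,\lambda}$ be the set of maximizers of $\cE_\lambda$ in
\[
\mathcal{A}^s_{\mu,\nu}=\big\{\omega\in L^{p_s}(\Pi)\mid \omega\ge0,\ I(\omega)=\mu,\ \|\omega\|_1\le\nu\big\}.
\]

\begin{theorem}\label{thmU}
Let $\mu_0=\lambda_s^{\frac1{2s}}I(\omega_L)/\|\omega_L\|_1$. If $0<\mu\nu^{-1}\lambda^{\frac1{2s}}\le\mu_0$, then
\[
\Sigma^s_{\mu,\nu,\lambda}=\{\omega_{\mu,\lambda}(\cdot+c\e)\mid c\in\R\},\qquad
\omega_{\mu,\lambda}(x):=\frac{\mu\,\omega_L(x/r)}{r^3I(\omega_L)},\quad r:=\Big(\frac{\lambda_s}{\lambda}\Big)^{\frac1{2s}}.
\]
In particular, the support of each maximizer is a half disk.
\end{theorem}

Stability is measured in the space $Y$ of functions on $\Pi$ with finite norm $\|\omega\|_Y=\|\omega\|_2+\|x_2\omega\|_1$. We write $Y_+$ for its nonnegative elements and set
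\[
d(\omega)=\inf_{c\in\R}\|\omega-\omega_L(\cdot+c\e)\|_Y .
\]

\begin{definition}\label{defreg}
A distributional solution $\xi$ of \eqref{gsqg} on $[0,T)$, $0<T\le\infty$, is \emph{regular} if $\xi(t)$ is odd in $x_2$ and nonnegative in $\Pi$ for every $t$, and $E(\xi(t))$, $I(\xi(t))$ and $\|\xi(t)\|_2$ do not depend on $t$.
\end{definition}

\begin{theorem}\label{thmS}
For every $\varepsilon>0$ there is $\delta=\delta(s,\varepsilon)>0$ such that each regular solution with $d(\xi(0))\le\delta$ satisfies $d(\xi(t))\le\varepsilon$ for all $t\in[0,T)$.
\end{theorem}

\begin{remark}
These are Theorems 1.1, 1.2 and 1.4 of \cite{CQZZ}. The statements differ in three respects.

(i) In \cite{CQZZ} the pair is called smooth. It is constructed there as a maximizer, so by Theorem \ref{thmU} it is our $\omega_L$ up to scaling. We shall see that $\nabla\omega_L$ jumps across $\partial\D$, as it does for the Chaplygin--Lamb dipole. The word must therefore be read in the sense of Theorem \ref{thmE}.

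(ii) The condition $\xi(t)\ge0$ in $\Pi$ is not written in \cite[Definition 1.3]{CQZZ}, but it is taken for granted in the stability proof \cite[Section 5]{CQZZ}. We have made it explicit.

(iii) Our $\mu_0$ is explicit. Also, the stability theorem of \cite{CQZZ} assumes bounds on $\|\xi(0)\|_1$ and $\|\xi(0)\|_{p_s}$, and $\delta$ depends on them. We need no such bounds.
\end{remark}

The proof in \cite{CQZZ} obtains maximizers by Steiner symmetrization, with an additional truncation when $s\le1/2$. It then analyses two Lagrange multipliers, passes to an integral equation in $\R^4$, and applies moving planes and the uniqueness theorem of \cite{Chan} for the fractional plasma problem. Compactness comes from Lions' principle \cite{Lions}. We use none of these tools except the passage to $\R^4$, which we make at the outset. Apart from basic real analysis, we need only Young's inequality and the spectral theorem for compact operators.

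In $\R^4$, equation \eqref{profile} becomes $F=\lambda((-\Delta)^{-s}F-W)_+$. If $F$ is radial and decreasing, then $-\partial_1F$ solves a \emph{linear} eigenvalue problem on a ball and is positive on a half ball. Solving this problem first and integrating gives Theorem \ref{thmE}, with no nonlinear variational problem. The kernel of the linear problem is positive, and this also gives the symmetry and uniqueness of maximizers. Finally, one averaged inequality shows that maximizing sequences concentrate.

These ideas have precedents. The passage to $\R^4$ is used by Burton \cite{Bur} for $s=1$ and in \cite[Lemma 3.4]{CQZZ} for $s<1$. For the Euler equation, Abe, Choi and Jeong \cite{ACJ} used it, together with the quadratic homogeneity of the energy, to remove the mass constraint from the stability theorem of \cite{AC}. Huang and Tong \cite{HT} combined it with polarization in all four directions to characterize the Chaplygin--Lamb dipole; for polarization itself see \cite{BS}. Differentiating a steady state to obtain a positive eigenvalue problem is a device of Burger, Di Francesco and Franek \cite{BDF} and of Kaib \cite{Kaib}, who treat aggregation equations with bounded kernels. Other proofs of uniqueness for the four-dimensional problem are in \cite{CCH,DYY,Chan}; the last of these also has a separate direct argument for the quadratic functional considered here. Averaging over translated cutoffs is the sliding localization of mathematical physics \cite{CLY}.

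Section 2 proves Theorem \ref{thmE}. Section 3 identifies the maximizers in $\R^4$, Section 4 proves compactness and Theorem \ref{thmU}, and Section 5 proves Theorem \ref{thmS}.

Points of $\R^4$ are written $z=(z_1,z')\in\R\times\R^3$. The open ball in $\R^4$ with center $a$ and radius $R$ is $B_R(a)$, and $B_R=B_R(0)$. We put $X=L^1(\R^4)\cap L^2(\R^4)$, $X_+=\{f\in X\mid f\ge0\}$ and $f_\pm=\max(\pm f,0)$. A radial function and its profile are denoted by the same letter.

\section{Existence of circular pairs}

Let
\[
K(z)=\frac{c_{4,s}}{|z|^{4-2s}},\qquad Q(f)=\int_{\R^4}f\,(K*f)\,dz .
\]
We use two elementary properties of $K$.

\emph{Splitting.} Given $\varepsilon>0$, we can choose $M$ so large that
\begin{equation}\label{split}
K=k+b,\qquad k=(K-M)_+,\quad b=\min(K,M),\qquad \|k\|_1\le\varepsilon .
\end{equation}
The function $b$ is bounded, Lipschitz, and tends to $0$ at infinity. By Young's inequality,
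\begin{equation}\label{young}
\int_{\R^4}|f|\,(K*|g|)\,dz\le\varepsilon\|f\|_2\|g\|_2+M\|f\|_1\|g\|_1 ,
\end{equation}
so $Q$ is a continuous quadratic form on $X$.

\emph{Reflection.} Let $H\subset\R^4$ be an open half-space and $\sigma$ the reflection in $\partial H$. Set
\[
T_Hg(z)=\int_H\big(K(z-y)-K(z-\sigma y)\big)g(y)\,dy,\qquad z\in H .
\]
This kernel is symmetric and strictly positive, because $|z-y|<|z-\sigma y|=|\sigma z-y|$ for $y,z\in H$. If $g\in X$ is odd under $\sigma$, then $K*g=T_Hg$ in $H$ and $Q(g)=2\int_Hg\,T_Hg$. Let $g^H$ be the odd function equal to $|g|$ in $H$. Then
\begin{equation}\label{refl}
Q(g^H)-Q(g)=8\int_Hg_+\,T_Hg_-\,dz\ge0,
\end{equation}
and equality holds only if $g$ does not change sign in $H$.

Our boundedness and Lipschitz estimates both come from the next lemma.

\begin{lemma}\label{absorb}
Let $v,\kappa\in L^1(\R^4)$ be nonnegative, with $\|\kappa\|_1\le1/2$. If $v\le\kappa*v+C$ for a constant $C\ge0$, then $v\le2C$.
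\end{lemma}

\begin{proof}
Let $w=(v-2C)_+$. From $v\le w+2C$ we get $v\le\kappa*w+2C$, and so $w\le\kappa*w$. Hence $\|w\|_1\le\frac12\|w\|_1$.
\end{proof}

The \emph{lift} of a function $\omega$ on $\Pi$ is $\cL\omega(z)=\omega(z_1,|z'|)/|z'|$.

\begin{lemma}\label{lift}
For $\omega\in Y$ we have $\|\cL\omega\|_1=4\pi\|x_2\omega\|_1$ and $\|\cL\omega\|_2^2=4\pi\|\omega\|_2^2$. For $\omega\in Y_+$ we also have
\[
K*\cL\omega=\cL(\cG_s\omega),\qquad Q(\cL\omega)=8\pi E(\omega).
\]
\end{lemma}

\begin{proof}
The norms are computed with polar coordinates in $z'$. Let $x,y\in\Pi$ and $e\in\mathbb{S}^2$. Since $\pi c_{4,s}=(1-s)c_{2,s}$,
\begin{align*}
\int_{\mathbb{S}^2}K(x_1-y_1,\,x_2e-y_2e')\,de'
&=2\pi c_{4,s}\int_{-1}^1\big((x_1-y_1)^2+x_2^2+y_2^2-2x_2y_2t\big)^{s-2}dt\\
&=\frac{G_\Pi(x,y)}{x_2y_2}.
\end{align*}
Multiplying by $y_2\omega(y)$ and integrating over $\Pi$ gives $K*\cL\omega=\cL(\cG_s\omega)$. Integrating this against $\cL\omega$ gives the last identity.
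\end{proof}

We now construct the profile.

\begin{lemma}\label{ground}
There are $\lambda_s,W>0$ and a radial nonincreasing Lipschitz function $F\ge0$ on $\R^4$ such that $\{F>0\}=B_1$ and
\begin{equation}\label{eqF}
F=\lambda_s(U-W)_+,\qquad U:=K*F .
\end{equation}
Moreover, $U\in C^1(\R^4)$, $U'(r)<0$ for $r>0$, and $F\in C^\infty(B_1)$.
\end{lemma}

\begin{proof}
Let $H=\{z_1>0\}$. Let $V$ be the closed subspace of $L^2(\R^4)$ formed by the functions $z_1h(|z|)$ that vanish outside $B_1$. Convolution with $K$ commutes with orthogonal maps, so it sends a vector field of the form $h(|z|)z$ to another field of this form. Hence $Aq=1_{B_1}(K*q)$ defines a self-adjoint operator on $V$, with quadratic form $Q$. It is compact, because in \eqref{split} the kernel $b$ gives a Hilbert--Schmidt operator on $L^2(B_1)$ and $k$ gives an operator of norm at most $\varepsilon$.

The kernel of $T_H$ is positive, so $Q(z_11_{B_1})>0$. Therefore $Q$ attains a positive maximum $1/\lambda_s$ on the unit sphere of $V$, at some $q=z_1h(|z|)$. By \eqref{refl} we may replace $h$ by $|h|$, and so assume $h\ge0$. Being a maximizer, $q$ is an eigenfunction of $A$. Thus
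\begin{equation}\label{eig}
q=\lambda_s\,K*q\quad\text{in }B_1,\qquad K*q=T_Hq>0\quad\text{in }H .
\end{equation}
In particular $h>0$ a.e.\ in $(0,1)$. Taking $\varepsilon=1/(2\lambda_s)$ in \eqref{split}, we have
\[
|q|\le\lambda_s\,k*|q|+\lambda_sM\|q\|_1 ,
\]
so $q$ is bounded by Lemma \ref{absorb}. Equivalently, $th(t)$ is bounded.

Define
\[
F(z)=\int_{|z|}^\infty th(t)\,dt .
\]
This function is radial, nonincreasing and Lipschitz, $\{F>0\}=B_1$, and $\partial_1F=-q$. The function $U=K*F$ is radial and positive. It is $C^1$ because $\nabla U=K*\nabla F$, where $\nabla F$ is bounded and has compact support. By \eqref{eig}, $\partial_1U=-K*q<0$ in $H$, so $U'(r)<0$ for all $r>0$. By \eqref{eig} again, the radial function $\lambda_sU-F$ has zero $z_1$-derivative in $B_1$, and is therefore constant on $\overline{B_1}$. Its value is $\lambda_sW$, where $W:=U(1)>0$. Since $U\le W$ outside $B_1$, this proves \eqref{eqF}.

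It remains to prove interior smoothness. Suppose that $F\in H^\alpha_{\rm loc}(B_1)$ for some $\alpha\ge0$, and let $\chi\in C_c^\infty(B_1)$. The symbol $|\zeta|^{-2s}$ of $K$ is square integrable near $0\in\R^4$, so $K*(\chi F)\in H^{\alpha+2s}(\R^4)$. The function $K*((1-\chi)F)$ is smooth in the interior of $\{\chi=1\}$. By \eqref{eqF}, $F\in H^{\alpha+2s}_{\rm loc}(B_1)$. Iterating from $\alpha=0$ gives $F\in C^\infty(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Set
\[
\omega_L(x)=x_2F(|x|),\qquad x\in\R^2 .
\]
It has the stated symmetry, support and regularity, and $\cL\omega_L=F$. Lemma \ref{lift} and oddness give $\Psi_L(x)=x_2U(|x|)$, which is $C^1$. So \eqref{eqF} yields \eqref{profile}. We have $\omega_L=\lambda_s(\Psi_L-Wx_2)$ in $\D$ and $\omega_L=0$ outside, so \eqref{steady} holds at every point off $\partial\D$. As $\omega_L$ is Lipschitz and $\nabla^\perp\Psi_L$ is continuous and divergence free, the equation also holds in distributions.
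\end{proof}

The radial derivative of $\omega_L$ on $\partial\D$, taken from inside, is $\lambda_sx_2U'(1)$. It is nonzero for $x_2\ne0$, and this is the jump mentioned in the introduction.

\section{Uniqueness of maximizers}

Put $m=\|F\|_1$ and
\[
\cJ(f)=Q(f)-\frac1{\lambda_s}\|f\|_2^2 ,
\]
so that $\cJ(\cL\omega)=8\pi\cE_{\lambda_s}(\omega)$ for $\omega\in Y_+$. By \eqref{young} with $\varepsilon=1/(2\lambda_s)$,
\begin{equation}\label{coercive}
\cJ(f)\le M\|f\|_1^2-\frac1{2\lambda_s}\|f\|_2^2 .
\end{equation}
By \eqref{eqF}, $\cJ(F)=Wm>0$. Hence the smallest constant $S$ such that
\begin{equation}\label{sharp}
\cJ(f)\le S\|f\|_1^2\qquad\text{for all }f\in X_+
\end{equation}
is finite and positive. We call $f\in X_+$ a \emph{maximizer} of $\cJ$ if $\|f\|_1=m$ and $\cJ(f)=Sm^2$. We show here that every maximizer is a translate of $F$. The existence of a maximizer will come from Section 4.

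\begin{lemma}\label{EL}
A maximizer $f$ satisfies $f=\lambda_s(K*f-Sm)_+$. It is Lipschitz and has compact support.
\end{lemma}

\begin{proof}
Let $\Phi=K*f-f/\lambda_s-Sm$. Apply \eqref{sharp} to $f+\tau\eta$, where $\eta\in X_+$, and differentiate at $\tau=0^+$. This gives $\int\Phi\eta\le0$, so $\Phi\le0$. Since $\int\Phi f=\cJ(f)-Sm^2=0$, we have $\Phi=0$ a.e.\ on $\{f>0\}$. The equation follows.

Take $\varepsilon=1/(2\lambda_s)$ in \eqref{split}. For $a\in\R^4$, the equation shows that $v=|f(\cdot+a)-f|$ satisfies
\[
v\le\lambda_s\,k*v+\lambda_sm\operatorname{Lip}(b)|a| .
\]
By Lemma \ref{absorb}, $f$ is Lipschitz. Being also integrable, it tends to $0$ at infinity. By dominated convergence, so does $K*f=k*f+b*f$. Since $Sm>0$, the support of $f$ is compact.
\end{proof}

\begin{lemma}\label{radial}
A maximizer $f$ with $\int zf\,dz=0$ is radial and nonincreasing.
\end{lemma}

\begin{proof}
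Let $H=\{z\cdot e>t\}$, where $|e|=1$ and $t\ge0$, and let $\sigma$ be the reflection in $\partial H$. Write $f=f_0+g$ with $f_0$ even and $g$ odd under $\sigma$. The function $f_0+g^H$ arises from $f$ by exchanging its values at some pairs of points $z,\sigma z$. So it is nonnegative and has the same $L^1$ and $L^2$ norms as $f$. Even and odd functions are orthogonal for $Q$, and hence
\[
0\ge\cJ(f_0+g^H)-\cJ(f)=Q(g^H)-Q(g).
\]
By \eqref{refl}, $g$ does not change sign in $H$. Since $z\cdot e-t$ is odd under $\sigma$,
\[
2\int_H(z\cdot e-t)\,g\,dz=\int_{\R^4}(z\cdot e-t)f\,dz=-tm\le0 .
\]
Thus $g\le0$ in $H$, that is, $f\le f\circ\sigma$ in $H$.

Now let $|z|\ge|y|$ and $z\ne y$. The points strictly closer to $z$ than to $y$ form a half-space $H$ of the above type, with $z\in H$ and $\sigma z=y$. Therefore $f(z)\le f(y)$.
\end{proof}

\begin{lemma}\label{unique}
Every maximizer is a translate of $F$.
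\end{lemma}

\begin{proof}
By Lemmas \ref{EL} and \ref{radial}, we may assume that the maximizer $f$ is Lipschitz, radial and nonincreasing, and that $\{f>0\}$ is a ball. Name the two functions $f,F$ as $f_1,f_2$ in such a way that $\{f_i>0\}=B_{R_i}$ with $R_1\le R_2$. Let $H=\{z_1>0\}$ and $q_i=-\partial_1f_i$. Each $q_i$ is bounded, odd in $z_1$, nonnegative in $H$, and zero outside $B_{R_i}$. Differentiating the equation for $f_i$, and integrating by parts, we find
\[
q_i=\lambda_sT_Hq_i\quad\text{in }H\cap B_{R_i},\qquad \int_Hz_1q_i\,dz=\frac m2 .
\]

Suppose that $w=q_1-q_2$ is not zero. Since $\int_Hz_1w=0$, neither $w_+$ nor $w_-$ vanishes identically in $H$, so $T_Hw_+$ and $T_Hw_-$ are strictly positive. The set $H\cap\{w>0\}$ lies in $B_{R_1}$, where both equations hold. On this set, $w=\lambda_sT_Hw<\lambda_sT_Hw_+$. Hence $w_+<\lambda_sT_Hw_+$ a.e.\ in $H$, and
\[
\int_Hq_2w_+\,dz<\lambda_s\int_Hq_2\,T_Hw_+\,dz=\lambda_s\int_Hw_+\,T_Hq_2\,dz=\int_Hw_+q_2\,dz .
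\]
This is impossible. So $\partial_1f=\partial_1F$, and $f=F$ because both have compact support.
\end{proof}

\section{Compactness of maximizing sequences}

Up to a small error, one factor $\|f\|_1$ in \eqref{sharp} can be replaced by the mass in a single ball.

\begin{lemma}\label{local}
For every $\varepsilon>0$ there is $R>0$ such that all $f\in X_+$ satisfy
\[
\cJ(f)\le S\|f\|_1\sup_{a\in\R^4}\int_{B_R(a)}f\,dz+\varepsilon\big(\|f\|_1^2+\|f\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{sharp} to $f1_{B_R(a)}$, integrate over $a\in\R^4$, and divide by $|B_R|$. With $\rho(z)=|B_1\cap B_1(z)|/|B_1|$, Fubini's theorem gives
\[
\iint K(z-y)\,\rho\Big(\frac{z-y}R\Big)f(z)f(y)\,dz\,dy-\frac1{\lambda_s}\|f\|_2^2
\le S\|f\|_1\sup_{a}\int_{B_R(a)}f\,dz .
\]
Split $K$ as in \eqref{split}. We have $0\le\rho\le1$, $\rho(z)\to1$ as $z\to0$, and $b(z)\to0$ as $|z|\to\infty$. Hence $K\,(1-\rho(\cdot/R))\le k+\varepsilon$ when $R$ is large. The left-hand side above then differs from $\cJ(f)$ by at most $\varepsilon\|f\|_2^2+\varepsilon\|f\|_1^2$.
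\end{proof}

\begin{theorem}\label{compact}
Let $f_n\in X_+$ satisfy $\|f_n\|_1\to m$ and $\cJ(f_n)\to Sm^2$. Then there are $a_n\in\R^4$ such that $f_n(\cdot+a_n)\to F$ in $X$ along a subsequence. If the $f_n$ are lifts, the $a_n$ can be taken on the $z_1$-axis.
\end{theorem}

\begin{proof}
By \eqref{coercive}, the sequence is bounded in $L^2$. Let $0<\eta\le m/4$. Since $S>0$, Lemma \ref{local} provides a radius $R_\eta$ such that, for all large $n$, some ball of radius $R_\eta$ carries more than $m-\eta$ of the mass of $f_n$. Translate $f_n$ so that the ball for $\eta=m/4$ is centered at the origin. The ball for any other $\eta$ must meet this one as soon as $\|f_n\|_1<3m/2$. Consequently
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{|z|>R}f_n\,dz=0 .
\end{equation}

Pass to a subsequence with $f_n\rightharpoonup f$ in $L^2$. Then $f\ge0$, and $\|f\|_1=m$ by \eqref{tight}. We claim that $Q(f_n)\to Q(f)$. In the splitting \eqref{split}, the kernel $k$ contributes $O(\varepsilon)$ uniformly in $n$. The contribution of $b$ over $B_R\times B_R$ converges, because $b$ defines a compact operator on $L^2(B_R)$. What remains is at most $2M\|f_n\|_1\int_{|z|>R}f_n$, and likewise for $f$. Letting $n\to\infty$, then $R\to\infty$, then $\varepsilon\to0$ proves the claim. By \eqref{sharp},
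\[
\frac1{\lambda_s}\|f_n\|_2^2=Q(f_n)-\cJ(f_n)\longrightarrow Q(f)-Sm^2\le\frac1{\lambda_s}\|f\|_2^2 .
\]
Hence $f_n\to f$ strongly in $L^2$, and then in $L^1$ by \eqref{tight}. So $f$ is a maximizer, and it is a translate of $F$ by Lemma \ref{unique}.

Finally, suppose that the $f_n$ are lifts, and write $a_n=(c_n,a_n')$. Both $f_n$ and $F$ are even in $z'$, so $f_n(\cdot+(c_n,-a_n'))\to F$ as well. It follows that $\|F-F(\cdot+(0,2a_n'))\|_1\to0$. The function $a\mapsto\|F-F(\cdot+a)\|_1$ is continuous, vanishes only at $0$, and equals $2m$ for $|a|\ge2$. Thus $a_n'\to0$, and we may replace $a_n$ by $(c_n,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
By homogeneity and the definition of $S$, a sequence as in Theorem \ref{compact} exists. Hence $F$ is a maximizer of $\cJ$, and by Lemma \ref{unique} the maximizers are exactly its translates. A translate of $F$ is a lift only when its center is on the $z_1$-axis. By Lemma \ref{lift}, the maximizers of $\cE_{\lambda_s}$ in $\{\omega\in Y_+\mid I(\omega)=I(\omega_L)\}$ are therefore exactly the $x_1$-translates of $\omega_L$.

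Let $\tau=\mu/(r^3I(\omega_L))$ and $\tilde\omega(x)=\tau\omega(x/r)$. Since $\lambda r^{2s}=\lambda_s$,
\[
I(\tilde\omega)=\tau r^3I(\omega),\qquad \cE_\lambda(\tilde\omega)=\tau^2r^{2+2s}\cE_{\lambda_s}(\omega).
\]
So the maximizers of $\cE_\lambda$ in $\{\omega\in Y_+\mid I(\omega)=\mu\}$ are the $x_1$-translates of $\omega_{\mu,\lambda}$. This set contains $\mathcal{A}^s_{\mu,\nu}$. The function $\omega_{\mu,\lambda}$ is bounded, and
\[
\|\omega_{\mu,\lambda}\|_1=\tau r^2\|\omega_L\|_1=\frac{\mu\lambda^{\frac1{2s}}}{\mu_0}\le\nu .
\]
Hence its translates belong to $\mathcal{A}^s_{\mu,\nu}$, and they are exactly the maximizers in this smaller class.
\end{proof}

\section{Orbital stability}

\begin{proof}[Proof of Theorem \ref{thmS}]
If the theorem fails, there are $\varepsilon>0$, regular solutions $\xi_n$ and times $t_n$ with
\[
d(\xi_n(0))\to0,\qquad d(\xi_n(t_n))>\varepsilon .
\]
By Lemma \ref{lift}, suitable translates of $\cL\xi_n(0)$ converge to $F$ in $X$. Since $\cJ$ is continuous and translation invariant,
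\[
\|\cL\xi_n(0)\|_1\to m,\qquad \cJ(\cL\xi_n(0))\to\cJ(F)=Sm^2 .
\]
Both quantities are conserved, by Definition \ref{defreg} and Lemma \ref{lift}. So Theorem \ref{compact} applies to $f_n=\cL\xi_n(t_n)\in X_+$. It gives numbers $c_n$ such that $f_n(\cdot+(c_n,0))\to F$ in $X$ along a subsequence. By Lemma \ref{lift} this means that $\xi_n(t_n,\cdot+c_n\e)\to\omega_L$ in $Y$, which contradicts $d(\xi_n(t_n))>\varepsilon$.
\end{proof}

\end{document}
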